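\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\xx}{\zeta}
\newcommand{\El}{\mathcal{L}}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\Pt}{\widetilde{\Phi}_0}
\newcommand{\vt}{\mathring{v}}
\newcommand{\zt}{\mathring{z}}
\newcommand{\gh}{\hat{\gamma}}
\renewcommand{\Re}{\mathrm{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the stability of reaction-diffusion wave trains under large and fully nonlocalized modulations}
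\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexopoulos and de Rijk proved that diffusively spectrally stable wave trains in reaction-diffusion systems are stable under bounded phase modulations of any size with small derivative, and that the phase follows a viscous Hamilton-Jacobi equation for all time. We give a short, self-contained proof of their theorem. The solution is compared with an explicit approximate solution, whose phase is corrected after time steps of one fixed large length. In the Cole-Hopf variable, the defect of the approximation is bounded linearly by third and fourth derivatives. The stability problem thus reduces to two linear recursive inequalities, which close by induction. The argument needs a single semigroup estimate and involves no quasilinear equation or energy estimate. It also removes the logarithm from the decay rates and improves the dependence on the size of the data.
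\end{abstract}

\section{Introduction}

We consider the reaction-diffusion system
\begin{equation}\label{RD0}
\partial_t u = Du_{xx} + f(u), \qquad x \in\R,\, t \geq 0,\, u\in\R^n,
\end{equation}
with a symmetric, positive-definite matrix $D$ and a smooth map $f \colon \R^n \to \R^n$. A \emph{wave train} is a solution $\phi_0(k_0x-\omega_0t)$ with $1$-periodic profile $\phi_0$. We are concerned with solutions that start near $\phi_0(k_0x+\gamma_0(k_0x))$, where the phase modulation $\gamma_0$ varies slowly but need not be small.

Doelman, Sandstede, Scheel and Schneider~\cite{DSSS} showed that such modulations obey a viscous Hamilton-Jacobi equation on long, finite time intervals. Global results for localized $\gamma_0'$ were obtained by renormalization~\cite{SSSU}, by $L^1$-$H^k$ estimates~\cite{JNRZ1,JNRZ2}, and by pointwise bounds~\cite{JZ}. Iyer and Sandstede~\cite{IS} admitted large phase offsets in this setting. Localization was first dispensed with, for general systems~\eqref{RD0}, by de Rijk~\cite{dR}, who treated small bounded perturbations. Alexopoulos and de Rijk~\cite{AdR} then allowed every bounded $\gamma_0$ with small, uniformly continuous derivative.

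The proof in~\cite{AdR}, which is the only one we know of, is long. It changes the spatial variable by the unknown phase, which makes the perturbation equation quasilinear, and defines the phase by an integral equation that needs its own existence theory. Lost derivatives are recovered from parametrix bounds for short times and from damping estimates in uniformly local Sobolev spaces for long times. A further family of linear estimates handles large modulational data, and ten norms are propagated together. Here we prove the same theorem, in a slightly stronger form, without any of these ingredients.

\subsection{Statement of main result}

Our hypotheses are those of~\cite{AdR}. The first one provides the wave train.
\begin{itemize}
\item[(H1)] For some $k_0 \in \R\setminus\{0\}$ and $\omega_0 \in \R$, system~\eqref{RD0} has a solution $\phi_0(k_0x-\omega_0t)$ with $\phi_0$ smooth, nonconstant and $1$-periodic.
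\end{itemize}
In the variable $\xx = k_0x-\omega_0t$, and with $A := k_0^2D$, the profile $\phi_0$ is an equilibrium of
\begin{equation}\label{RD}
\partial_t u = \mathcal F(u) := Au_{\xx\xx} + \omega_0u_\xx + f(u).
\end{equation}
Let $\Cub^l(\R)$ be the space of functions whose derivatives of orders $0,\dots,l$ are bounded and uniformly continuous, with the $W^{l,\infty}$-norm. The linearization and its Bloch operators are
\[
\El_0 = A\partial_\xx^2 + \omega_0\partial_\xx + f'(\phi_0), \qquad \El(\xi) = A(\partial_\xx+\ri\xi)^2 + \omega_0(\partial_\xx+\ri\xi) + f'(\phi_0).
\]
They act on $\Cub(\R)$ and $L^2_{\mathrm{per}}(0,1)$, respectively, and $\sigma(\El_0)$ is the union of the sets $\sigma(\El(\xi))$, $\xi \in [-\pi,\pi)$. We assume diffusive spectral stability:
\begin{itemize}
\setlength\itemsep{0em}
\item[(D1)] $\sigma(\El_0) \subset \{\lambda \in \C : \Re\,\lambda<0\}\cup\{0\}$;
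\item[(D2)] $\Re\,\sigma(\El(\xi)) \leq -\theta_0\xi^2$ for some $\theta_0>0$ and all $\xi \in [-\pi,\pi)$;
\item[(D3)] the eigenvalue $0$ of $\El(0)$ is algebraically simple.
\end{itemize}
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(0,1)$, and let $\Pt$ be the real, smooth, periodic function with $\El(0)^*\Pt=0$ and $\langle\Pt,\phi_0'\rangle=1$. By (D3) and the implicit function theorem, there is a smooth family of wave trains $\phi(kx-\omega(k)t;k)$ with $1$-periodic profiles, defined for $k$ near $k_0$, such that
\begin{equation}\label{e:gauge}
\phi(\cdot;k_0)=\phi_0, \qquad \omega(k_0)=\omega_0, \qquad \langle\Pt,\partial_k\phi(\cdot;k_0)\rangle=0;
\end{equation}
see~\cite[Section~4.2]{DSSS}. The associated viscous Hamilton-Jacobi equation is
\begin{equation}\label{e:HJ}
\partial_t\breve\gamma = d\breve\gamma_{\xx\xx} + a\breve\gamma_\xx + \nu\breve\gamma_\xx^2,
\end{equation}
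where\footnote{These are the coefficients of~\cite{dR}. The prefactor $k_0^2$ in $d$ is missing from the corresponding display in~\cite{AdR}. This is a misprint: there, as here, $d$ is the diffusion coefficient in the expansion~\eqref{e:lambda} of the critical eigenvalue.}
\begin{equation}\label{e:coeff}
a=\omega_0-k_0\omega'(k_0), \qquad d=k_0^2\big\langle\Pt,D\phi_0'+2k_0D\partial_{\xx k}\phi(\cdot;k_0)\big\rangle, \qquad \nu=-\tfrac12k_0^2\omega''(k_0).
\end{equation}
Classical global solutions of~\eqref{RD} and~\eqref{e:HJ} are sought in
\begin{align*}
\mathcal X &:= C\big([0,\infty),\Cub(\R)\big)\cap C\big((0,\infty),\Cub^2(\R)\big)\cap C^1\big((0,\infty),\Cub(\R)\big),\\
\mathcal Y &:= \mathcal X\cap C\big([0,\infty),\Cub^1(\R)\big).
\end{align*}

\begin{theorem}\label{t:main}
Assume {\upshape (H1)} and {\upshape (D1)-(D3)}. For each $M>0$ there are $K,\varepsilon>0$ with the following property. Let $u_0\in\Cub(\R)$ and $\gamma_0\in\Cub^1(\R)$ satisfy
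\[
\|\gamma_0\|_\infty\leq M, \qquad E_0:=\|u_0-\phi_0(\cdot+\gamma_0)\|_\infty+\|\gamma_0'\|_\infty<\varepsilon.
\]
Then~\eqref{RD} has a unique solution $u\in\mathcal X$ with $u(0)=u_0$, and~\eqref{e:HJ} has a unique solution $\breve\gamma\in\mathcal Y$ with $\breve\gamma(0)=\gamma_0$. There is a scalar function
\[
\gamma\in C\big([0,\infty),\Cub^1(\R)\big)\cap C^j\big((0,\infty),\Cub^l(\R)\big) \quad\text{for all } j,l\in\N_0,
\]
with $\gamma(0)=\gamma_0$, such that for every $\alpha\in[0,\frac14]$ the residuals
\[
\vt:=u-\phi_0(\cdot+\gamma), \qquad \zt:=u-\phi\big(\cdot+\gamma(1+\gamma_\xx);\,k_0(1+\gamma_\xx)\big)
\]
satisfy
\begin{equation}\label{e:main1}
\|\gamma(t)\|_\infty\leq K, \qquad \|\vt(t)\|_\infty,\|\gamma_\xx(t)\|_\infty\leq\frac{KE_0^{2\alpha}}{(1+t)^{\frac12-\alpha}}, \qquad \|\zt(t)\|_\infty\leq\frac{KE_0^{2\alpha}}{(1+t)^{1-\alpha}}
\end{equation}
for $t\geq0$, and
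\begin{equation}\label{e:main2}
\|\vt(t)\|_{\Cub^1}\leq KE_0^{2\alpha}\frac{(1+t)^\alpha}{\sqrt t}, \qquad \|\zt(t)\|_{\Cub^1},\|\gamma_{\xx\xx}(t)\|_{\Cub^1}\leq\frac{KE_0^{2\alpha}}{\sqrt t\,(1+t)^{\frac12-\alpha}}
\end{equation}
for $t>0$. Finally, for $t\geq0$,
\begin{equation}\label{e:main3}
\|\gamma(t)-\breve\gamma(t)\|_\infty,\|u(t)-\phi_0(\cdot+\breve\gamma(t))\|_\infty\leq KE_0^{\frac12}, \qquad \|\gamma_\xx(t)-\breve\gamma_\xx(t)\|_\infty\leq\frac{KE_0^{\frac12}}{\sqrt{1+t}}.
\end{equation}
\end{theorem}

\begin{remark}
The main result~\cite[Theorem~1.3]{AdR} is this statement for a fixed $\alpha\in[0,\frac16)$, with larger right-hand sides. It has $E_0^\alpha$ in place of $E_0^{2\alpha}$, and an extra factor $(1+t)^\alpha\log(2+t)$ in the bounds on $\zt$ and $\gamma_{\xx\xx}$. In~\eqref{e:main3} it has $E_0^{2\alpha/3}$ and $E_0^\alpha$, respectively, in place of $E_0^{1/2}$. Since we may take $\varepsilon\leq1$, Theorem~\ref{t:main} implies it in full.
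\end{remark}

\subsection{Strategy of proof}

The Cole-Hopf transform turns~\eqref{e:HJ} into a convective heat equation. To each slowly varying solution $y$ of that equation we attach an explicit approximate solution $U[y]$ of~\eqref{RD}, whose defect is of third order in $\partial_\xx$. We follow $U[y]$ for a fixed long time $T$. During this step the error solves a semilinear equation, and near any given point its linearization is almost a translate of $\El_0$. At the end of the step, the inherited error has become a smooth phase shift, up to a fraction $O(T^{-1/2})$ of its size. We add this shift to $y$ and start again.

Several ingredients come from earlier work. Approximate solutions with correctors go back to~\cite{DSSS}; see also~\cite{MZ}. The use of the Cole-Hopf transform in an $L^\infty$-stability argument for wave trains is due to~\cite{dR}. For planar fronts, de Rijk and van Winden~\cite{dRvW} let the phase solve a \emph{forced} Hamilton-Jacobi equation, and our corrections are a discrete-time counterpart of their forcing. Updating a phase by its linear prediction is familiar for patterns with a spectral gap, cf.~\cite{vW}, and beating constants by a large step is typical of renormalization arguments~\cite{BK}. Our linear estimate follows from the Green's function bounds of Jung~\cite{Jung}, but we prove it directly. From~\cite{AdR} we take the idea of interpolating between the smallness of $\gamma_0'$ and the decay due to boundedness of $\gamma_0$, and that of smoothing $\gamma_0$ at scale $t^{1/4}$ near $t=0$. What we add is the linear bound on the defect (Lemma~\ref{l:defect}), the one-step estimate (Proposition~\ref{p:step}), and the induction that combines them.

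\subsection{Outline}

In~\S\ref{sec:heur} we explain why the iteration closes. Section~\ref{sec:prelim} collects elementary facts, and~\S\ref{sec:lin} contains the linear estimate. The approximate solutions and a single time step are analyzed in~\S\ref{sec:scheme}. We prove Theorem~\ref{t:main} in~\S\ref{sec:proof} and close with some comments in~\S\ref{sec:disc}.

\paragraph*{Notation.} Constants implied by $\lesssim$ and $O(\cdot)$ depend only on the system, the wave train and $M$. Constants that may also depend on the step length $T$ are written $C_T$ or $O_T(\cdot)$, until $T$ is fixed in~\S\ref{sec:proof}. We write $\Pt^*v$ for the pointwise scalar product of $\Pt$ and $v$.

\section{Heuristic behind the iteration}\label{sec:heur}

This section only serves as motivation. Let $y_m$ be the Cole-Hopf variable and $w_m$ the error after $m$ steps. The defect of $U[y]$ consists of terms like $y'''$, $y'y''$ and $(y')^3$. For bounded $y$, interpolation bounds all of them by $N(y)=\|y'''\|_\infty+\|y''''\|_\infty$. Since the defect accumulates over a time $T$, we expect
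\[
\|w_{m+1}\|_\infty\lesssim T^{-\frac12}\|w_m\|_\infty+TN(y_m).
\]
The correction made in step $l$ has size $\|w_l\|_\infty$ and is smoothed by the heat flow for a time $(m-l)T$. Hence
\[
N(y_m)\lesssim E_0^{\frac12}(1+m)^{-\frac54}+T^{-\frac32}\sum_{l<m}(m-l)^{-\frac32}\|w_l\|_\infty,
\]
where the first term comes from $\gamma_0$. Both inequalities are linear, the kernel is summable, and the feedback of $w$ on itself carries the factor $T\cdot T^{-3/2}$. For large $T$, the error therefore inherits the summable decay of the source term. This also shows why the defect should be of third order: at second order the factor would be $T\cdot T^{-1}$ and the kernel would not be summable.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Correctors.} Put $P(\theta,\kappa):=\phi(\theta;k_0(1+\kappa))$ and $\phi_1:=P_\kappa(\cdot,0)$. The profile equation and~\eqref{e:coeff} give
\begin{gather}
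(1+\kappa)^2AP_{\theta\theta}+\omega(k_0(1+\kappa))P_\theta+f(P)=0, \label{e:profile}\\
\omega_0(1+\kappa)-\omega(k_0(1+\kappa))=a\kappa+\nu\kappa^2+O(\kappa^3). \label{e:disp}
\end{gather}
Differentiating~\eqref{e:profile} at $\kappa=0$, we get $\El_0\phi_0'=0$ and
\begin{equation}\label{e:phi1}
\El_0\phi_1+2A\phi_0''+\omega_0\phi_0'=a\phi_0'.
\end{equation}
By~\eqref{e:gauge} and~\eqref{e:coeff} we have $\langle\Pt,\phi_1\rangle=0$ and $d=\langle\Pt,A(\phi_0'+2\phi_1')\rangle$. The Fredholm alternative thus yields a real, smooth, $1$-periodic solution $\phi_2$ of
\begin{equation}\label{e:phi2}
\El_0\phi_2+A(\phi_0'+2\phi_1')+\omega_0\phi_1=d\phi_0'+a\phi_1.
\end{equation}

\paragraph*{The critical eigenvalue.} We regard $\El(z)$, $z\in\C$, as an operator on the continuous $1$-periodic functions with the supremum norm. It is sectorial with compact resolvent, and its generalized eigenfunctions are smooth, so its eigenvalues and their multiplicities are the same as on $L^2_{\mathrm{per}}(0,1)$. By analytic perturbation theory~\cite[Chapters~VII and~IX]{Kato}, $\re^{\El(z)t}$ is entire in $z$, and the eigenvalue $0$ continues to a simple eigenvalue $\lambda(z)$ for small $z$. Both $\lambda(z)$ and its spectral projection $\Pi(z)$ are analytic, and $\Pi(0)p=\phi_0'\int_0^1\Pt^*p\,\de\xx$.

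By~\eqref{e:phi1} and~\eqref{e:phi2}, we have $(\El(z)-\ri az+dz^2)(\phi_0'+\ri z\phi_1-z^2\phi_2)=O(|z|^3)$. Applying $\Pi(z)$ gives
\begin{equation}\label{e:lambda}
\lambda(z)=\ri az-dz^2+O(|z|^3).
\end{equation}
In particular, $d>0$ by (D2).

\paragraph*{Heat semigroups.} The operator $H(t):=\re^{(d\partial_\xx^2+a\partial_\xx)t}$ is convolution with a Gaussian probability density. It commutes with $\partial_\xx$, preserves upper and lower bounds, and satisfies
\begin{equation}\label{e:heat}
\|\partial_\xx^jH(t)v\|_\infty\lesssim t^{-\frac j2}\|v\|_\infty \quad (0\leq j\leq4), \qquad \|H(1)v-v\|_\infty\lesssim\|v'\|_\infty.
\end{equation}
After diagonalizing $A$, the semigroup $\re^{(A\partial_\xx^2+\omega_0\partial_\xx)t}$ has this form in each component, so it also obeys~\eqref{e:heat}. For $c,\xx_0\in\R$ we set
\[
\El_c:=A\partial_\xx^2+\omega_0\partial_\xx+f'(\phi_0(\cdot+c)), \qquad \|v\|_{[\xx_0]}:=\sup_{\xx\in\R}\frac{|v(\xx)|}{1+|\xx-\xx_0|}.
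\]
Then, uniformly in $c$ and $\xx_0$,
\begin{equation}\label{e:weight}
\|H(t)v\|_{[\xx_0]},\ \|\re^{\El_ct}v\|_{[\xx_0]}\leq C_T\|v\|_{[\xx_0]}, \qquad 0\leq t\leq T,\ v\in\Cub(\R).
\end{equation}
For Gaussian convolutions this follows from $\|v(\cdot+s)\|_{[\xx_0]}\leq(1+|s|)\|v\|_{[\xx_0]}$. It extends to $\El_c$ by Duhamel's formula and Gr\"onwall's inequality, since $f'(\phi_0)$ is bounded.

We also use the standard local theory~\cite[Section~7.1]{Lun}. Each datum in $\Cub(\R)$ generates a unique maximal classical solution of~\eqref{RD}, with the regularity of $\mathcal X$ on its interval of existence. It satisfies Duhamel's formula, and it can cease to exist only if its supremum norm blows up.

\paragraph*{The Cole-Hopf transform.} Let
\[
\Theta(\psi):=\int_0^\psi\re^{\nu s/d}\,\de s, \qquad g:=\Theta^{-1}.
\]
This definition includes the case $\nu=0$. As $\Theta''=\frac\nu d\Theta'$, a function $\psi$ solves~\eqref{e:HJ} if and only if $y=\Theta(\psi)$ solves $y_t=dy_{\xx\xx}+ay_\xx$. Hence the unique solution of~\eqref{e:HJ} in $\mathcal Y$ with datum $\gamma_0$ is
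\begin{equation}\label{e:breve}
\breve\gamma(t)=g(\breve y(t)), \qquad \breve y(t):=H(t)\Theta(\gamma_0).
\end{equation}

\section{Semigroup decomposition and linear estimate}\label{sec:lin}

We only need the leading term of the linearized flow.

\begin{proposition}\label{p:lin}
For $c\in\R$, $t\geq0$ and $v\in\Cub(\R)$ we have
\[
\big\|\re^{\El_ct}v-\phi_0'(\cdot+c)H(t)\big(\Pt(\cdot+c)^*v\big)\big\|_\infty\lesssim(1+t)^{-\frac12}\|v\|_\infty.
\]
In particular, $\|\re^{\El_ct}v\|_\infty\lesssim\|v\|_\infty$.
\end{proposition}

\begin{proof}
By translation we may take $c=0$. The operator $S(t):=\re^{\El_0t}-\phi_0'H(t)\Pt^*$ is uniformly bounded on bounded time intervals, so we may assume that $t$ is large. Let $z=\xi+\ri\eta$ with $|\xi|\leq\pi$ and $\eta=\pm t^{-1/2}$.

We first estimate the Bloch operators. If a norm-continuous family of operators has spectral radius less than $1$ on a compact parameter set, then its powers decay exponentially, uniformly near that set. By (D1)-(D3), this applies to $\re^{\El(z)}(1-\Pi(z))$ at $z=0$, and to $\re^{\El(z)}$ for real $z$ with $\xi_0\leq|z|\leq\pi$, for any $\xi_0>0$. So there are small $\xi_0,\mu>0$ such that
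\[
\re^{\El(z)t}=\re^{\lambda(z)t}\Pi(z)+O(\re^{-\mu t}) \quad\text{if } |\xi|\leq\xi_0, \qquad \re^{\El(z)t}=O(\re^{-\mu t}) \quad\text{if } |\xi|\geq\xi_0,
\]
and such that the remainder in~\eqref{e:lambda} is at most $\frac d2|z|^2$ in the first case. Using~\eqref{e:lambda}, $\Pi(z)=\Pi(0)+O(|z|)$, $\eta^2t=1$ and $|\re^{-\ri azt}|\leq\re^{|a|\sqrt t}$, we obtain in both cases
\[
\big\|\re^{-\ri azt}\re^{\El(z)t}-\re^{-dz^2t}\Pi(0)\big\|\lesssim\big(|z|+|z|^3t\big)\re^{-d\xi^2t/2}+\re^{-\mu t/2}.
\]
The integral of the right-hand side over $|\xi|\leq\pi$ is $O(t^{-1})$. The same reasoning applies to the scalar operator $\mathcal H(z)=d(\partial_\xx+\ri z)^2+a(\partial_\xx+\ri z)$, whose eigenvalues are $\ri a(z+2\pi l)-d(z+2\pi l)^2$, $l\in\Z$. For this operator, $\Pi(0)$ is replaced by the mean over a period. The two leading terms therefore cancel in $S_z(t):=\re^{\El(z)t}-\phi_0'\re^{\mathcal H(z)t}\Pt^*$, and
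\begin{equation}\label{e:bloch}
\int_{-\pi}^\pi\|S_{\xi+\ri\eta}(t)\|\,\de\xi\lesssim t^{-1}\re^{-a\eta t}.
\end{equation}

Now let $v$ be supported in $[j-1,j+1]$, where $j\in\Z$. The $1$-periodic function
\[
p_z(\xx):=\sum_{l\in\Z}\re^{-\ri z(\xx+l)}v(\xx+l)
\]
is entire in $z$, and $\|p_z\|_\infty\lesssim\re^{\eta j}\|v\|_\infty$. The map $\xi\mapsto\re^{\ri\xi\cdot}p_\xi$ is $2\pi$-periodic, has mean $v$, and is continuous in the norm $\|\cdot\|_{[0]}$. Since $S(t)$ is bounded in that norm by~\eqref{e:weight}, we may apply it under the integral sign and find
\[
(S(t)v)(\xx)=\frac1{2\pi}\int_{-\pi}^\pi\re^{\ri\xi\xx}\big(S_\xi(t)p_\xi\big)(\xx)\,\de\xi.
\]
The integrand is entire and $2\pi$-periodic in $\xi$, so the contour can be shifted by $\ri\eta$. With $\eta$ of the same sign as $\xx+at-j$, estimate~\eqref{e:bloch} yields
\[
|(S(t)v)(\xx)|\lesssim t^{-1}\re^{-|\xx+at-j|/\sqrt t}\|v\|_\infty.
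\]
A partition of unity writes a general $v$ as a sum of such pieces, convergent in $\|\cdot\|_{[0]}$. The sum of the exponentials over $j$ is $O(\sqrt t)$, which proves the claim.
\end{proof}

\section{Nonlinear iteration scheme}\label{sec:scheme}

\subsection{Approximate solutions}

For a scalar function $y$ we put $\psi=g(y)$ and define
\begin{equation}\label{e:U}
U[y]:=P(\cdot+\psi,\psi')+\psi''\phi_2(\cdot+\psi), \qquad N(y):=\|y'''\|_\infty+\|y''''\|_\infty.
\end{equation}
We call $y$ \emph{admissible} if it lies in $\Cub^l(\R)$ for all $l$ and takes values in the compact interval $J:=\Theta([-M-1,M+1])$.

The map $U$ acts pointwise: $U[y](\xx)=\mathcal U(\xx,y(\xx),y'(\xx),y''(\xx))$. Here $\mathcal U$ is $1$-periodic in $\xx$ and smooth, with bounded derivatives, on $\R\times\mathcal K$ for a fixed compact convex neighborhood $\mathcal K$ of $J\times\{(0,0)\}$. It satisfies
\begin{equation}\label{e:U0}
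\mathcal U(\xx,y,0,0)=\phi_0(\xx+g(y)).
\end{equation}

\begin{lemma}\label{l:defect}
Let $y$ be admissible, with $\sigma:=N(y)^{1/3}$ sufficiently small. Then $y(t):=H(t)y$, $\psi(t):=g(y(t))$ and $U(t):=U[y(t)]$ satisfy, uniformly in $t\geq0$ and $\xx\in\R$,
\begin{equation}\label{e:slow}
y_\xx,\ y_{\xx\xx},\ y_t,\ \psi_\xx,\ \psi_t,\ U-\phi_0(\cdot+\psi)=O(\sigma)
\end{equation}
and
\begin{equation}\label{e:defect}
\mathcal F(U)-U_t=O(N(y)).
\end{equation}
\end{lemma}

\begin{proof}
The function $y(t)$ is admissible and $N(y(t))\leq\sigma^3$. The Landau-Kolmogorov inequality $\|y^{(j)}\|_\infty\lesssim\|y\|_\infty^{1-j/3}\|y'''\|_\infty^{j/3}$, $j=1,2$, gives $y_\xx=O(\sigma)$ and $y_{\xx\xx}=O(\sigma^2)$. By the chain rule, and because $\psi$ solves~\eqref{e:HJ}, we have
\[
\psi_\xx,\psi_t=O(\sigma), \qquad \psi_{\xx\xx}=O(\sigma^2), \qquad \psi_{\xx\xx\xx},\ \psi_{\xx\xx\xx\xx},\ \psi_{\xx t}-a\psi_{\xx\xx},\ \psi_{\xx\xx t}=O(\sigma^3).
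\]
This proves~\eqref{e:slow}.

We write $\equiv$ for equality up to $O(\sigma^3)$. Below, $P$ and its derivatives are evaluated at $(\xx+\psi,\psi_\xx)$, and periodic functions at $\xx+\psi$. Split $U=V+W$ with $V=P$ and $W=\psi_{\xx\xx}\phi_2$. Then
\begin{gather*}
V_t\equiv\psi_tP_\theta+a\psi_{\xx\xx}\phi_1, \qquad V_\xx\equiv(1+\psi_\xx)P_\theta+\psi_{\xx\xx}\phi_1,\\
V_{\xx\xx}\equiv(1+\psi_\xx)^2P_{\theta\theta}+\psi_{\xx\xx}(\phi_0'+2\phi_1').
\end{gather*}
By~\eqref{e:profile},
\[
\mathcal F(V)-V_t\equiv\big[\omega_0(1+\psi_\xx)-\omega(k_0(1+\psi_\xx))-\psi_t\big]P_\theta+\psi_{\xx\xx}\big(A(\phi_0'+2\phi_1')+(\omega_0-a)\phi_1\big).
\]
The square bracket is $\equiv-d\psi_{\xx\xx}$ by~\eqref{e:disp} and~\eqref{e:HJ}. So~\eqref{e:phi2} gives $\mathcal F(V)-V_t\equiv-\psi_{\xx\xx}\El_0\phi_2$. On the other hand,
\[
W_t\equiv0, \qquad W_\xx\equiv\psi_{\xx\xx}\phi_2', \qquad W_{\xx\xx}\equiv\psi_{\xx\xx}\phi_2'', \qquad f(V+W)-f(V)\equiv\psi_{\xx\xx}f'(\phi_0)\phi_2.
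\]
Hence $\mathcal F(V+W)-\mathcal F(V)-W_t\equiv\psi_{\xx\xx}\El_0\phi_2$. Adding the two contributions yields~\eqref{e:defect}.
\end{proof}

\subsection{One step of the iteration}

The next result is the only place where we estimate solutions of~\eqref{RD}. It is essential that $C_*$ does not depend on $T$.

\begin{proposition}\label{p:step}
There is $C_*>0$ such that for each $T\geq1$ there is $\delta_T>0$ with the following property. Let $y$ be admissible, let $w\in\Cub(\R)$, and suppose that $\rho:=\|w\|_\infty+N(y)\leq\delta_T$. Then the solution $u$ of~\eqref{RD} with $u(0)=U[y]+w$ exists on $[0,2T]$, and $v(t):=u(t)-U[H(t)y]$ obeys
\begin{equation}\label{e:rough}
\|v(t)\|_\infty+\sqrt t\,\|v_\xx(t)\|_\infty\leq C_T\rho, \qquad 0<t\leq2T.
\end{equation}
Moreover, with
\begin{equation}\label{e:update}
q:=\Theta'(g(y))\,\Pt(\cdot+g(y))^*w, \qquad y^+:=H(T)(y+q),
\end{equation}
the function $U[y^+]$ is well-defined, and
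\begin{equation}\label{e:step}
\|u(T)-U[y^+]\|_\infty\leq C_*\big(T^{-\frac12}\|w\|_\infty+TN(y)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi(t)$, $U(t)$ and $\sigma\leq\rho^{1/3}$ be as in Lemma~\ref{l:defect}, and let $R:=\mathcal F(U)-U_t$. Then
\begin{equation}\label{e:v}
v_t=Av_{\xx\xx}+\omega_0v_\xx+f(U+v)-f(U)+R, \qquad v(0)=w, \qquad \|R(t)\|_\infty\lesssim N(y).
\end{equation}
As long as $\|v\|_\infty\leq1$, we have $|f(U+v)-f(U)|\lesssim|v|$. Duhamel's formula and Gr\"onwall's inequality then give $\|v(t)\|_\infty\leq C_T\rho$ for $t\leq2T$. For small $\delta_T$ this is less than $1$, so $u$ exists on $[0,2T]$. Differentiating Duhamel's formula and using~\eqref{e:heat} completes the proof of~\eqref{e:rough}.

To prove~\eqref{e:step}, we fix $\xx_0\in\R$ and freeze the phase at $c:=g(y(\xx_0))$. By~\eqref{e:slow}, we have $|\psi(\xx,t)-c|\lesssim\sigma(|\xx-\xx_0|+t)$. Hence $\|U(t)-\phi_0(\cdot+c)\|_{[\xx_0]}\leq C_T\sigma$ for $t\leq T$. So~\eqref{e:v} takes the form $v_t=\El_cv+R+Q$, where $Q:=f(U+v)-f(U)-f'(\phi_0(\cdot+c))v$ satisfies
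\[
\|Q(t)\|_{[\xx_0]}\lesssim\big(\|U(t)-\phi_0(\cdot+c)\|_{[\xx_0]}+\|v(t)\|_\infty\big)\|v(t)\|_\infty\leq C_T\rho^{\frac43}.
\]
We evaluate Duhamel's formula for $\El_c$ at $(\xx_0,T)$. We apply Proposition~\ref{p:lin} to the terms containing $w$ and $R$, and~\eqref{e:weight} to the term containing $Q$. This gives
\[
v(\xx_0,T)=\phi_0'(\xx_0+c)\,H(T)\big(\Pt(\cdot+c)^*w\big)(\xx_0)+O\big(T^{-\frac12}\|w\|_\infty+TN(y)\big)+O_T(\rho^{\frac43}).
\]
Put $p:=H(T)q$. Since $\|q-\Theta'(c)\Pt(\cdot+c)^*w\|_{[\xx_0]}\lesssim\sigma\|w\|_\infty$, another use of~\eqref{e:weight} yields
\begin{equation}\label{e:vT}
v(\xx_0,T)=\frac{\phi_0'(\xx_0+c)}{\Theta'(c)}\,p(\xx_0)+O\big(T^{-\frac12}\|w\|_\infty+TN(y)\big)+O_T(\rho^{\frac43}).
\end{equation}

Next we compute the effect of adding $p$ to $H(T)y$. By~\eqref{e:heat},
\[
\|p\|_\infty\lesssim\|w\|_\infty, \qquad \|p'\|_\infty+\|p''\|_\infty\lesssim T^{-\frac12}\|w\|_\infty.
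\]
Together with~\eqref{e:slow}, this shows that the $2$-jets at $\xx_0$ of $H(T)y$ and of $y^+=H(T)y+p$ lie within $C_T\rho^{1/3}$ of $(y(\xx_0),0,0)$. For small $\delta_T$ they thus lie in $\mathcal K$. By~\eqref{e:U0}, we have $\partial_y\,\mathcal U(\xx_0,y(\xx_0),0,0)=\phi_0'(\xx_0+c)/\Theta'(c)$. So Taylor's theorem gives
\begin{equation}\label{e:UT}
U[y^+](\xx_0)-U(\xx_0,T)=\frac{\phi_0'(\xx_0+c)}{\Theta'(c)}\,p(\xx_0)+O\big(T^{-\frac12}\|w\|_\infty\big)+O_T(\rho^{\frac43}).
\end{equation}
The leading terms cancel when we subtract~\eqref{e:UT} from~\eqref{e:vT}, and all bounds are uniform in $\xx_0$. Finally, we choose $\delta_T$ so small that the terms $O_T(\rho^{4/3})$ are at most $T^{-1/2}\rho$. This proves~\eqref{e:step}.
\end{proof}

\section{Nonlinear stability argument}\label{sec:proof}

We will use the elementary inequality
\begin{equation}\label{e:conv}
\sum_{l=0}^m(1+m-l)^{-s}(1+l)^{-\frac54}\lesssim(1+m)^{-\min\{s,\frac54\}}, \qquad s\geq0,\ m\in\N_0.
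\end{equation}
It suffices to check it for $s\leq\frac54$. In that case, each term is at most $(1+m/2)^{-s}(1+\min\{l,m-l\})^{-5/4}$, and the last factor is summable.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We take $\varepsilon\leq1$ and decrease it finitely many times below. The function $\breve\gamma$ was constructed in~\eqref{e:breve}. Set
\[
b(t):=\min\big\{1,E_0^{\frac12}(1+t)^{\frac14}\big\}, \qquad \beta_m:=E_0^{\frac12}(1+m)^{-\frac54}.
\]
Then $E_0^{1/2}\leq b(t)\leq E_0^{2\alpha}(1+t)^\alpha$ for every $\alpha\in[0,\frac14]$. The function $\breve y(0)=\Theta(\gamma_0)$ takes values in $\Theta([-M,M])$ and has derivative $O(E_0)$. Applying~\eqref{e:heat} to $\breve y(0)$ and to its derivative, we get
\begin{equation}\label{e:data}
\|\partial_\xx^j\breve y(1+t)\|_\infty\lesssim\frac{\min\{1,E_0\sqrt{1+t}\}}{(1+t)^{j/2}}\leq\frac{b(t)}{(1+t)^{j/2}}, \qquad \|\breve y(1)-\breve y(0)\|_{\Cub^1}\lesssim E_0
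\end{equation}
for $1\leq j\leq4$ and $t\geq0$.

\paragraph*{The induction.} Put $y_0:=\breve y(1)$. Given $y_m$, let $w_m:=u(mT)-U[y_m]$, and define $q_m$ and $y_{m+1}:=y_m^+$ by~\eqref{e:update} with $(y,w)=(y_m,w_m)$. Then
\begin{equation}\label{e:ym}
y_m=\breve y(1+mT)+\sum_{l<m}H((m-l)T)q_l.
\end{equation}
We claim that, for suitable $T$ and $\varepsilon$, Proposition~\ref{p:step} applies at every step and
\begin{equation}\label{e:ind}
\|w_m\|_\infty\leq T^{\frac32}\beta_m, \qquad m\in\N_0.
\end{equation}

By~\eqref{e:U0} and~\eqref{e:data}, we have $\|w_0\|_\infty\lesssim E_0$. So~\eqref{e:ind} holds for $m=0$ if $\varepsilon$ is small. Suppose that $m$ steps have been carried out, and that~\eqref{e:ind} holds up to index $m$. Then $\|q_l\|_\infty\lesssim T^{3/2}\beta_l$ for $l<m$. The sum in~\eqref{e:ym} is thus $O(T^{3/2}E_0^{1/2})$, so $y_m$ is admissible if $\varepsilon$ is small in terms of $T$. From~\eqref{e:heat},~\eqref{e:data} and~\eqref{e:conv} we obtain
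\[
N(y_m)\lesssim\beta_m+\sum_{l<m}\big((m-l)T\big)^{-\frac32}\,T^{\frac32}\beta_l\lesssim\beta_m.
\]
That is, $N(y_m)\leq C_1\beta_m$ with $C_1$ independent of $m$ and $T$. If $(T^{3/2}+C_1)\varepsilon^{1/2}\leq\delta_T$, then Proposition~\ref{p:step} applies. It continues $u$ up to time $(m+2)T$ and gives
\[
\|w_{m+1}\|_\infty\leq C_*(1+C_1)T\beta_m\leq4C_*(1+C_1)T\beta_{m+1}.
\]
We now fix $T\geq1$ with $\sqrt T\geq4C_*(1+C_1)$, and then choose $\varepsilon$. This proves the claim. In particular, $u$ is global and lies in $\mathcal X$, and it is unique by the local theory.

It remains to read off the estimates. From here on, implied constants may depend on $T$.

\paragraph*{A smooth phase.} Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. We switch on the corrections gradually by setting
\[
Y(t):=\breve y(1+t)+h(t), \qquad h(t):=\sum_{l\geq0}\chi(t-lT)H(t-lT)q_l, \qquad \psi(t):=g(Y(t)),
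\]
where terms with $t\leq lT$ are zero. The sum is locally finite, so $Y$ is a smooth map from $[0,\infty)$ into every space $\Cub^l(\R)$. Since $\|q_l\|_\infty\lesssim\beta_l$, estimates~\eqref{e:heat} and~\eqref{e:conv} yield
\begin{equation}\label{e:h}
\|\partial_\xx^jh(t)\|_\infty\lesssim E_0^{\frac12}(1+t)^{-\min\{\frac j2,\frac54\}}, \qquad 0\leq j\leq4.
\end{equation}
For small $\varepsilon$, the function $Y(t)$ is therefore admissible, with $2$-jet in $\mathcal K$. By~\eqref{e:data},~\eqref{e:h} and the chain rule,
\begin{equation}\label{e:psi}
\|\psi(t)\|_\infty\leq M+1, \qquad \|\psi_\xx(t)\|_\infty\lesssim\frac{b(t)}{\sqrt{1+t}}, \qquad \|\psi_{\xx\xx}(t)\|_{\Cub^2}\lesssim\frac{b(t)}{1+t}.
\end{equation}

Let $t\in[mT,(m+2)T]$. By~\eqref{e:ym}, the difference $Y(t)-H(t-mT)y_m$ consists of the terms $l=m$ and $l=m+1$ of $h(t)$. It is thus $O(\beta_m)$ in $\Cub^3(\R)$, and so $U[Y(t)]-U[H(t-mT)y_m]$ is $O(\beta_m)$ in $\Cub^1(\R)$. We combine this with~\eqref{e:rough}, taking $m=0$ if $t\leq T$, and choosing $m$ with $t-mT\in[T,2T]$ otherwise. As $\beta_m\lesssim b(t)/(1+t)$, we arrive at
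\begin{equation}\label{e:uY}
\|u(t)-U[Y(t)]\|_\infty\lesssim\frac{b(t)}{1+t}, \qquad \|u(t)-U[Y(t)]\|_{\Cub^1}\lesssim\frac{b(t)}{\sqrt{t(1+t)}}.
\end{equation}

\paragraph*{Bounds on the residuals.} The residual $\zt$ is measured against $Z[\gamma]:=P(\cdot+\gamma(1+\gamma_\xx),\gamma_\xx)$. To match this form, we set $\gh:=\psi-\psi\psi_\xx$. Then
\[
\gh_\xx-\psi_\xx=-(\psi\psi_\xx)_\xx, \qquad \gh(1+\gh_\xx)-\psi=-\psi\psi_\xx^2-\gh\,(\psi\psi_\xx)_\xx.
\]
By~\eqref{e:psi}, both expressions are $O(b(t)/(1+t))$ in $\Cub^2(\R)$. Comparing with~\eqref{e:U}, we conclude that $\|\gh(t)\|_\infty\lesssim1$ and
\begin{align*}
\|U[Y(t)]-Z[\gh(t)]\|_{\Cub^1}+\|\gh_{\xx\xx}(t)\|_{\Cub^1}&\lesssim\frac{b(t)}{1+t},\\
\|Z[\gh(t)]-\phi_0(\cdot+\gh(t))\|_{\Cub^1}\lesssim\|\gh_\xx(t)\|_{\Cub^1}&\lesssim\frac{b(t)}{\sqrt{1+t}}.
\end{align*}
Together with~\eqref{e:uY} and $b(t)\leq E_0^{2\alpha}(1+t)^\alpha$, this proves~\eqref{e:main1} and~\eqref{e:main2} with $\gh$ in place of $\gamma$.

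\paragraph*{Comparison with the Hamilton-Jacobi solution.} We have $Y(t)-\breve y(t)=H(t)(\breve y(1)-\breve y(0))+h(t)$. So~\eqref{e:heat},~\eqref{e:data} and~\eqref{e:h} give
\[
\|\partial_\xx^j(Y(t)-\breve y(t))\|_\infty\lesssim E_0^{\frac12}(1+t)^{-\frac j2}, \qquad j=0,1.
\]
The same bounds hold for $\psi-\breve\gamma=g(Y)-g(\breve y)$, because $\|Y_\xx(t)\|_\infty\lesssim(1+t)^{-1/2}$. They also hold for $\gh-\psi=-\psi\psi_\xx$, by~\eqref{e:psi} and $b(t)\leq E_0^{1/2}\sqrt{1+t}$. This proves the two bounds on the phase in~\eqref{e:main3} for $\gh$. The bound on $u-\phi_0(\cdot+\breve\gamma)$ follows from the mean value theorem and~\eqref{e:main1} for $\gh$ with $\alpha=\frac14$.

\paragraph*{The initial condition.} Only the requirement $\gamma(0)=\gamma_0$ is left. The previous paragraph shows that $\|\gamma_0-\gh(0)\|_{\Cub^1}\lesssim E_0^{1/2}$. We define
\[
\gamma(t):=\gh(t)+r(t), \qquad r(t):=(1-\chi(t))\,\re^{\sqrt t\,\partial_\xx^2}\big(\gamma_0-\gh(0)\big).
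\]
Then $\gamma(0)=\gamma_0$. Moreover, $\gamma$ has the stated regularity, since the heat semigroup is strongly continuous on $\Cub^1(\R)$ and smoothing. The correction $r$ vanishes for $t\geq1$, and for $t\leq1$ it obeys
\[
\|r(t)\|_{\Cub^1}+\sqrt t\,\|r(t)\|_{\Cub^3}\lesssim E_0^{\frac12}.
\]
For $j=0,1$, the mean value theorem gives
\[
\|Z[\gamma]-Z[\gh]\|_{\Cub^j}+\|\phi_0(\cdot+\gamma)-\phi_0(\cdot+\gh)\|_{\Cub^j}\lesssim\|r\|_{\Cub^{j+1}}.
\]
Replacing $\gh$ by $\gamma$ thus affects only times $t\leq1$. There it changes the left-hand sides of~\eqref{e:main1} and~\eqref{e:main3} by $O(E_0^{1/2})$, and those of~\eqref{e:main2} by $O(E_0^{1/2}t^{-1/2})$. Since $E_0^{1/2}\leq E_0^{2\alpha}$, all estimates persist with a larger $K$.
\end{proof}

\section{Discussion}\label{sec:disc}

The logarithm in~\cite{AdR,dR} comes from convolving a kernel of size $(1+t)^{-1}$ with quadratic terms of the same size. In our scheme, the quadratic terms are absorbed by the Cole-Hopf transform and the ansatz~\eqref{e:U} before any convolution is taken. What is left is summable in time, so~\eqref{e:h} has no logarithm.

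The size of the modulation causes no additional work. The equation is linearized only at a single point and over a single step, where the phase is almost constant, and $M$ enters only through the interval $J$. The compactness of $J$ is used in Lemma~\ref{l:defect}, however, so our argument does not cover the unbounded phases and wavenumber offsets discussed in~\cite{AdR}.

\end{document}
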